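\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Poly}{\mathbb P}
\newcommand{\Disc}{\mathbb D}
\newcommand{\wt}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}

\title{{\sc On weighted approximation with arbitrary log-concave weights}
\thanks{{\it AMS classification:} 41A10, 41A17, 41A25, 41A27, 42C05.
{\it Keywords and phrases:} log-concave weights, exponential weights, direct and inverse
theorems, moduli of smoothness, Markov--Bernstein inequalities, Christoffel functions,
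equilibrium measures.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every log-concave weight on the real line and every $0<p\le\infty$, we construct a
modulus of smoothness which satisfies both a Jackson inequality and the corresponding
inverse inequality for weighted $L_p$-approximation by polynomials. The support of the weight
may be bounded or unbounded, no smoothness, symmetry or regularity of growth is assumed, and
the constants do not depend on the weight. In the same generality, we find the exact order of
the Markov--Bernstein constants, of the Jackson--Favard constants (for $p\ge1$), and of the
Christoffel functions on the Mhaskar--Rakhmanov--Saff interval.
\end{abstract}

\section{Introduction and main results}

A {\em log-concave weight} is a function
\[
W=e^{-Q},\qquad 0<\int_\R W(x)\,dx<\infty,
\]
where $Q:\R\to(-\infty,\infty]$ is convex and lower semicontinuous. Examples are the Jacobi
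and Laguerre weights with nonnegative exponents, the Freud weights $\exp(-|x|^\alpha)$,
$\alpha\ge1$, the Erd\H{o}s weight $\exp(-e^{x^2})$, and the weights
$\exp(-(1-x^2)^{-\alpha})$, $\alpha>0$, on $(-1,1)$. Each of these families has its own
theory of polynomial approximation. Our aim is to show that convexity of $Q$ alone gives one
theory for all such weights.

Write $\norm{\cdot}{p}$ for the (quasi)norm of $L_p(\R)$, $0<p\le\infty$, and $\Poly_n$ for
the space of real polynomials of degree $<n$. Let $L_{W,p}$ consist of the real functions $f$
with $\norm{fW}{p}<\infty$. When $p=\infty$, we also require that $f$ be continuous in the
interior of $\{W>0\}$. Put
\[
E_n(f)_{W,p}:=\inf_{P\in\Poly_n}\norm{(f-P)W}{p}.
\]

For $n\in\N$, let $\mu_n$ be the equilibrium measure of mass $n$ in the field $Q$, that is,
the minimizer of $\iint\log|x-y|^{-1}d\mu\,d\mu+2\int Q\,d\mu$ among positive measures of
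mass $n$. We use the following standard facts \cite[Theorems I.1.3, I.5.1 and IV.1.10]{st}.
The measure $\mu_n$ has no atoms, its support is a compact interval $I_n=[a_n,b_n]$ (the
Mhaskar--Rakhmanov--Saff interval), and, for a suitable constant $\ell_n$, the function
$U_n(z):=\int\log|z-u|\,d\mu_n(u)+\ell_n$ is continuous in $\C$ and satisfies
\begin{equation}\label{equil}
U_n=Q\ \text{ on }I_n,\qquad U_n\le Q\ \text{ on }\R .
\end{equation}

\begin{definition}\label{def:step}
Let $\nu_n$ be the measure on $I_n$ given by
\[
d\nu_n(x):=d\mu_n(x)+|Q'(x)|\,dx .
\]
For $x\in I_n$, set
\begin{align*}
\delta_n(x)&:=\min\{r>0:\ \nu_n([x-r,x+r])=1\},\\
d_n(x)&:=\min\{r>0:\ \mu_n([x-r,x+r])=1\}.
\end{align*}
Extend $\delta_n$ to $\R$ by the value $\delta_n(a_n)$ for $x<a_n$, and by $\delta_n(b_n)$
for $x>b_n$.
\end{definition}

It is immediate that $\delta_n\le d_n\le|I_n|$ on $I_n$, and that
$|\delta_n(x)-\delta_n(y)|\le|x-y|$ on $\R$. For a fixed Jacobi weight, $\delta_n(x)$ is
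of order $n^{-1}\sqrt{1-x^2}+n^{-2}$. This and other examples are given in the Appendix.

\begin{definition}\label{def:mod}
For $k,n\in\N$ and $f\in L_{W,p}$, set
\[
\w_k(f,n)_{W,p}:=\sup_{0<h\le1/k}
\norm{\wt_{kh\delta_n(\cdot)}(\cdot)\,\Delta^k_{h\delta_n(\cdot)}f(\cdot)}{p},
\]
where $\wt_s(x):=\min\{W(x-s/2),\,W(x+s/2)\}$ and
\[
\Delta_s^kf(x):=\sum_{i=0}^k(-1)^{k-i}\binom ki f\bigl(x+(i-k/2)s\bigr).
\]
\end{definition}

The values of $f$ on $\{W=0\}$ play no role here. The factor $\wt$ is modelled on the one
used for Jacobi weights by Kopotun, Leviatan and Shevchuk \cite{kls-mod,kls}. Thanks to it,
our modulus consists of finite differences only, whereas the usual moduli for exponential
weights contain a separate term for the tails (see \cite[Section 3]{lu-survey}).

Unless we say otherwise, the positive constants $c$, $C$, and those implicit in
$\lesssim$, $\gtrsim$ and $\sim$, are determined by $k$ and $p$. {\em In particular, they do
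not depend on $W$.}

Our first main result is a Jackson inequality.

\begin{theorem}\label{direct}
Let $W$ be a log-concave weight, $k\in\N$, $0<p\le\infty$ and $f\in L_{W,p}$. Then
\[
E_n(f)_{W,p}\le C\,\w_k(f,n)_{W,p},\qquad n\ge k .
\]
\end{theorem}

For $p\ge1$, the modulus is equivalent to a $K$-functional. Denote by $A^k_{W,p}$ the set of
$g\in L_{W,p}$ for which $g^{(k-1)}$ is locally absolutely continuous in the interior of
$\{W>0\}$ and $\|g^{(k)}W\|_p<\infty$.

\begin{theorem}\label{kfunc}
Let $W$ be a log-concave weight, $k,n\in\N$, $1\le p\le\infty$ and $f\in L_{W,p}$. Then
\[
\w_k(f,n)_{W,p}\sim\inf_{g\in A^k_{W,p}}
\Bigl(\norm{(f-g)W}{p}+\bigl\|\delta_n^kg^{(k)}W\bigr\|_p\Bigr).
\]
Consequently, $E_n(f)_{W,p}\le C\|\delta_n^kf^{(k)}W\|_p$ for $f\in A^k_{W,p}$ and $n\ge k$.
\end{theorem}

The inverse results require a substitute for the ratio $n/m$ of two degrees. We shall see
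that $I_m\subset I_n$ and $\nu_m\le\nu_n$ if $m\le n$. Let
\[
N(m,n):=\min\{\nu_n(J):\ J\subset I_m\text{ is an interval},\ \nu_m(J)=1\},
\qquad m\le n .
\]
Then $N(m,n)$ is nonincreasing in $m$, nondecreasing in $n$, and $N(n,n)=1$.

\begin{theorem}\label{bern}
Let $W$ be a log-concave weight, $k\in\N$, $0<p\le\infty$ and $1\le m\le n$. For every
polynomial $P$ of degree at most $m$,
\[
\bigl\|\delta_n^kP^{(k)}W\bigr\|_p+\w_k(P,n)_{W,p}\le C\,N(m,n)^{-k}\norm{PW}{p}.
\]
In particular, $\|\delta_n^kP^{(k)}W\|_p\le C\norm{PW}{p}$ whenever $\deg P\le n$.
\end{theorem}

\begin{theorem}\label{inverse}
Let $W$ be a log-concave weight, $1\le k\le n$, $0<p\le\infty$ and $q:=\min\{1,p\}$. Put
$\tau_m:=1/N(m,n)$ for $k\le m\le n$, and $\tau_{k-1}:=0$. Then, for $f\in L_{W,p}$,
\[
\w_k(f,n)_{W,p}^q\le C\sum_{m=k}^n\bigl(\tau_m^{kq}-\tau_{m-1}^{kq}\bigr)E_m(f)_{W,p}^q .
\]
\end{theorem}

If $N(m,n)\sim n/m$, summation by parts shows that the right-hand side has the order of the
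familiar expression $n^{-kq}\sum_{m=k}^nm^{kq-1}E_m(f)^q_{W,p}$. Theorems~\ref{direct}
and~\ref{inverse} describe the functions with a prescribed rate of approximation.

\begin{corollary}\label{char}
Let $W$ be a log-concave weight, $k\in\N$, $0<p\le\infty$ and $0<\alpha<k$. Suppose that a
positive sequence $\phi$ satisfies
\begin{equation}\label{phi}
\phi(m)\le A\,N(m,n)^\alpha\phi(n),\qquad k\le m\le n .
\end{equation}
Then, for all $f\in L_{W,p}$, with constants depending only on $k,p,\alpha$ and $A$,
\[
\sup_{n\ge k}\frac{E_n(f)_{W,p}}{\phi(n)}\sim\sup_{n\ge k}\frac{\w_k(f,n)_{W,p}}{\phi(n)} .
\]
\end{corollary}

For every $W$ there are sequences $\phi\downarrow0$ satisfying \eqref{phi}. Moreover, for
nonincreasing $\phi$, condition \eqref{phi} with $\alpha=k$ is necessary for the conclusion
(see Remark~\ref{rem:phi}).

Our last theorem shows that $\delta_n$ and $N(m,n)$ have the right order for each individual
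weight and each degree. The suprema are taken over nonzero denominators.

\begin{theorem}\label{sharp}
Let $W$ be a log-concave weight, $1\le k\le m\le n$ and $0<p\le\infty$. Then
\begin{align}
\sup_{\deg P\le n}\frac{\|P^{(k)}W\|_p}{\norm{PW}{p}}
 &\sim\Bigl(\min_{I_n}\delta_n\Bigr)^{-k},\label{s1}\\
\sup_{\deg P\le n}\frac{|P^{(k)}(x)|W(x)}{\norm{PW}{\infty}}
 &\sim\delta_n(x)^{-k},\qquad x\in I_n,\label{s2}\\
\sup_{\deg P\le m}\frac{\w_k(P,n)_{W,p}}{\norm{PW}{p}}&\sim N(m,n)^{-k},\label{s3}\\
\sup_{f\in A^k_{W,p}}\frac{E_n(f)_{W,p}}{\|f^{(k)}W\|_p}
 &\sim\Bigl(\max_{I_n}\delta_n\Bigr)^{k},\qquad 1\le p\le\infty,\label{s4}\\
\inf_{P\in\Poly_n,\ P(x)=1}\norm{PW}{p}^p
 &\sim d_n(x)W(x)^p,\qquad x\in I_n,\ \ p<\infty .\label{s5}
\end{align}
\end{theorem}

\begin{remark}
(i) For Jacobi weights, direct and inverse theorems are proved in \cite{kls}; see also
\cite{dt}. They were obtained for Freud weights in \cite{dt,dilu}, for Erd\H{o}s weights in
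\cite{dalu,da}, and for exponential weights on $(-1,1)$ in \cite{lu97,mn}. The weight
$e^{-|x|}$ needed a separate treatment \cite{fgr,lu06}; see \cite{bk} for recent results in
$L_2$. These works concern specific weights or impose regularity conditions on $Q$, and
their constants depend on the weight. On the other hand, some of them admit weights which are
not log-concave, such as Jacobi weights with negative exponents. We do not cover those.

\noindent (ii) The closest predecessors of Theorem~\ref{bern} and of \eqref{s5} are the
Markov--Bernstein inequalities and the estimates of Christoffel functions of Levin and
Lubinsky \cite{ll}. They allow non-even convex $Q$ on an arbitrary interval, under conditions
on the smoothness of $Q'$ and on the behavior of $xQ'(x)/Q(x)$. For the whole class of
log-concave weights, normalized by variance, the worst possible Markov factor has order $n^2$
(see \cite{ko}, which treats even $p$ and product measures). Formula \eqref{s1} gives the
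order of this factor for each member of the class.

\noindent (iii) Several tools used below are well established. Discretization of equilibrium
potentials is developed in \cite{to94,ll}. The use of Markov--Stieltjes polynomials in
weighted Jackson theorems goes back to Freud and Nevai (see \cite{lu-survey}). The restricted
range estimate in Lemma~\ref{lem:H}, and the passage to derivatives through subharmonicity,
follow ideas from \cite{ll}. Totik \cite{to00} showed that convexity alone suffices in the
qualitative problem of approximation with varying weights. What makes a quantitative theory
possible here is that $\mu_n$ is doubling and $\nu_n$ satisfies Muckenhoupt's $A_1$ condition,
both with absolute constants (Lemmas~\ref{lem:mu} and~\ref{lem:nu}).
\end{remark}

\section{Auxiliary lemmas}

When only one degree is involved, we omit the index $n$ and write $I=[a,b]$ and $L:=b-a$.
For $x\in\R$, let $x^*$ be the point of $I$ nearest to $x$. Put $B(x,r):=[x-r,x+r]$, and
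$\lambda(x,r):=\lambda(B(x,r))$ for a measure $\lambda$. Note that
\[
\min\{r,L\}\le|B(x,r)\cap I|\le2r,\qquad x\in I,
\]
and that $U$ is increasing and concave on $[b,\infty)$, and decreasing and concave on
$(-\infty,a]$. In Lemmas~\ref{lem:mu}--\ref{lem:tail} all constants are absolute.

We call a measure $\lambda$ on $I$ {\em doubling} if $\lambda(J)\sim\lambda(J')$, with absolute
constants, for adjacent intervals $J,J'\subset I$ of equal length. As is well known, repeated
bisection then gives absolute constants $\gamma,D>0$ such that
\begin{equation}\label{power}
\Bigl(\frac{|J'|}{|J|}\Bigr)^{D}\lesssim\frac{\lambda(J')}{\lambda(J)}
\lesssim\Bigl(\frac{|J'|}{|J|}\Bigr)^{\gamma}
\qquad\text{for all intervals }J'\subset J\subset I .
\end{equation}

\begin{lemma}\label{lem:mu}
The measure $\mu$ is doubling. For $x\in I$ and $0<r\le2L$,
\begin{align}
\int\frac{r^2}{r^2+(u-x)^2}\,d\mu(u)&\lesssim\mu(x,r),\label{poisson}\\
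\int\log^+\frac r{|y-u|}\,d\mu(u)&\lesssim\mu(x,r),\qquad y\in B(x,2r),\label{logint}\\
U(x+ir)-U(x)&\sim\mu(x,r),\label{vert}\\
|U(x+r)-2U(x)+U(x-r)|&\lesssim\mu(x,r).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Fix a nonnegative $\beta\in C_c^\infty(-1,1)$, $\beta\not\equiv0$, and let
$\psi_0(v):=\int\beta''(s)\log|s-v|\,ds$. This function is bounded on $[-1,1]$, and
\[
\psi_0(v)=-\int\frac{\beta(s)}{(s-v)^2}\,ds\le-\frac c{v^2},\qquad|v|\ge1 .
\]
Let $J=B(y,\rho)\subset I$. Since $U=Q$ is convex on $J$, and $\int\beta''=0$,
\[
0\le\int\beta''(s)U(y+\rho s)\,ds=\int\psi_0\Bigl(\frac{u-y}\rho\Bigr)d\mu(u).
\]
Hence $\int_{\R\setminus J}\rho^2(u-y)^{-2}d\mu(u)\lesssim\mu(J)$, and so $\mu$ is doubling.
Taking $J\subset B(x,r)\cap I$ of length $r$, we get \eqref{poisson} for $r\le L$. For $r>L$
it is trivial.

By \eqref{power}, the integral in \eqref{logint} is
\[
\int_0^r\mu(y,s)\frac{ds}s\lesssim\mu(x,3r)\int_0^r\Bigl(\frac sr\Bigr)^\gamma\frac{ds}s
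\lesssim\mu(x,r).
\]
With $v=(u-x)/r$, the differences in \eqref{vert} and \eqref{second} are the integrals against
$d\mu(u)$ of $\frac12\log(1+v^{-2})$ and of
\[
\psi(v):=\log|1-v^{-2}|,
\]
respectively. Both functions are bounded in modulus by a multiple of
$(1+v^2)^{-1}+\sum_{j=-1}^1\log^+|v-j|^{-1}$, and the first is positive and at least
$\frac12\log2$ on $[-1,1]$. Thus \eqref{vert} and \eqref{second} follow from \eqref{poisson}
and \eqref{logint}.
\end{proof}

Since $|x-u|\ge|x^*-u|$ for $u\in I$, estimate \eqref{vert} also gives
\begin{equation}\label{vert2}
0\le U(x+iy)-U(x)\lesssim\mu(x^*,r),\qquad x\in\R,\quad|y|\le r\le2L .
\end{equation}

\begin{lemma}\label{lem:nu}
The measure $\nu$ is doubling, and has the following properties.
\begin{enumerate}[\rm(i)]
\item If $J=[y,y+r]\subset I$, then $\nu(J)\sim\mu(J)+|Q(y+r)-Q(y)|$. If $Q$ is not monotone
on $J$, then $\nu(J)\sim\mu(J)$.
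\item $U(b+r)-U(b)\sim\nu(b,r)$ and $U(a-r)-U(a)\sim\nu(a,r)$ for $0<r\le2L$.
\item $|U(z)-U(x)|\lesssim\nu(x,r)$ if $x\in I$, $z\in\C$ and $|z-x|\le r\le2L$.
\item $\nu(x,R)/R\lesssim\nu(x,r)/r$ if $x\in I$ and $0<r\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Q$ is monotone on $J$, the first relation is an equality. Otherwise $Q$ attains its
minimum at some $x_0\in J$. Then $U$ is nonincreasing to the left of $x_0$ and nondecreasing
to the right of it, so \eqref{second} gives
\[
\int_J|Q'|\le U(x_0-r)-2U(x_0)+U(x_0+r)\lesssim\mu(x_0,r)\lesssim\mu(J).
\]
This proves (i). By \eqref{second}, the increments of $Q$ over adjacent intervals
$J,J'\subset I$ of equal length differ by at most $C\mu(J)$. Therefore $\nu$ is doubling.

(ii) Let $r\le L$ and $Y:=U(b+r)-U(b)=\int\log(1+r/(b-u))\,d\mu(u)$. Then
$Y\ge\mu(b,r)\log2$, and $Y$ differs from $Q(b)-Q(b-r)$ by at most $C\mu(b,r)$. By (i),
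$\nu(b,r)\sim\mu(b,r)+Y\sim Y$. The case $L<r\le2L$ follows by concavity, and the endpoint $a$
is symmetric.

(iii) Let $u:=\operatorname{Re}z$. Pass from $z$ to $u$, then to $u^*$, then to $x$, using
\eqref{vert2}, (ii) and the definition of $\nu$, respectively. Each step changes $U$ by at
most $C\nu(x,2r)\lesssim\nu(x,r)$.

(iv) We may assume that $s:=b-x\le x-a$. It is enough to consider separately the ranges
$R\le s/2$, $\,s/2\le r\le R\le L$, and $r\ge L$. The last one is trivial. In the second one,
$\nu(x,\rho)\sim\nu(b,\rho)\sim U(b+\rho)-U(b)$ for $\rho\in\{r,R\}$, and we use the
concavity of $U$ on $[b,\infty)$.

Let $R\le s/2$. For $0<\rho\le s$, put
\[
A(\rho):=\int_\rho^\infty\frac{U(x+t)-2U(x)+U(x-t)}{t^2}\,dt
=\frac1\rho\int\Phi\Bigl(\frac{|u-x|}\rho\Bigr)d\mu(u).
\]
The equality is Fubini's theorem, with
\[
\Phi(v):=\frac1v\int_0^v\psi=\frac{(v+1)\log(v+1)+(v-1)\log|v-1|-2v\log v}{v}.
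\]
On $(0,\infty)$, the function $\psi$ changes sign once, from plus to minus, and has integral
zero. Hence $\Phi>0$. Also, $\Phi(v)/\log(1/v)\to2$ as $v\to0$, and $v^2\Phi(v)\to1$ as
$v\to\infty$. Thus $\Phi(v)\sim\log(1+v^{-2})$, and $A(\rho)\sim\mu(x,\rho)/\rho$ by
\eqref{vert}. By the convexity of $Q$, $A$ is nonincreasing on $(0,s]$. Therefore
\[
\mu(x,2R)/R\lesssim\mu(x,r)/r .
\]
By convexity again, the oscillation of $Q'$ on $B(x,R)$ is at most
\[
\frac{Q(x+2R)-2Q(x)+Q(x-2R)}R\lesssim\frac{\mu(x,2R)}R\lesssim\frac{\mu(x,r)}r .
\]
So the mean of $|Q'|$ over $B(x,R)$ exceeds its mean over $B(x,r)$ by at most
$C\mu(x,r)/r$, and (iv) follows.
\end{proof}

We record two consequences. By \eqref{power},
\begin{equation}\label{cell}
|J|\sim\delta(x)\qquad\text{if $J\subset I$ is an interval, $x\in J$ and $1/3\le\nu(J)\le1$},
\end{equation}
and by (iv),
\begin{equation}\label{A1}
\nu(x,R)\le\nu(x^*,R)\lesssim1+R/\delta(x),\qquad x\in\R,\quad R>0 .
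\end{equation}

\begin{lemma}\label{lem:tail}
The oscillation of $U$ on $[a-L,b+L]$ is at most $Cn$, and
\begin{equation}\label{decay}
W(x)\lesssim\exp\Bigl(-U(x)-\frac{|x-x^*|}{2L}\Bigr),\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in[a-L,b+L]$, \eqref{logint} gives
$n\log L-Cn\le\int\log|x-u|\,d\mu(u)\le n\log2L$. For these $x$, \eqref{decay} follows from
\eqref{equil}. Let $x=b+tL$, $t\ge1$, and $Y:=U(b+L)-U(b)\ge n\log2$. Convexity and
\eqref{equil} give $Q(x)\ge Q(b)+tY$, while $U(x)\le Q(b)+Y+n\log t$. As $Q\ge U$ and $n\ge1$,
\[
Q(x)-U(x)\ge\bigl((t-1)\log2-\log t\bigr)_+\ge t/2-C .
\]
The case $x\le a-L$ is symmetric.
\end{proof}

Let $G_n$ be the Green function of $\overline\C\setminus I_n$ with pole at infinity. The next
lemma is known (see \cite[Section IV.4]{st}), and has a short proof in our setting.

\begin{lemma}\label{lem:mono}
If $m<n$, then $I_m\subset I_n$ and
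$d\mu_n\ge d\mu_m+\frac{2(n-m)}{\pi|I_n|}\,dx$ on $I_m$. In particular, $\nu_m\le\nu_n$.
\end{lemma}

\begin{proof}
The continuous function $v:=U_n-U_m-(n-m)G_n$ is superharmonic in $\overline\C\setminus I_n$
and nonnegative on $I_n$, hence nonnegative everywhere. On $I_m$ we have $v\le-(n-m)G_n$. So
$v=G_n=0$ there, and $I_m\subset I_n$. Near an interior point of $I_m$, $v$ is nonnegative and
harmonic off its zero set, hence subharmonic. Its Riesz measure is $\mu_n-\mu_m$ minus $n-m$
times the arcsine distribution of $I_n$, whose density is at least $2/(\pi|I_n|)$.
\end{proof}

We now construct fast decreasing polynomials. The idea is to remove a bounded amount of mass
from $\mu$ near the given point, and to discretize the rest.

\begin{lemma}\label{lem:peak}
Let $M\in\N$, $\xi\in I$ and $d:=d(\xi)$. There is a polynomial
\[
T(x)=\prod_i\Bigl(\frac{x-t_i}{\xi-t_i}\Bigr)^2,\qquad\deg T\le(n-M)_+,
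\]
with distinct real $t_i\ne\xi$ (the product may be empty), such that
\begin{equation}\label{peak1}
T(x)W(x)\lesssim W(\xi)\bigl(1+|x-\xi|/d\bigr)^{-M},\qquad x\in\R .
\end{equation}
Moreover, on $B(\xi,d/2)$ we have $T>0$, and $\theta:=\log T$ satisfies
\begin{equation}\label{peak2}
|\theta(x)-U(x)+U(\xi)|\lesssim1,\qquad|\theta^{(j)}(x)|\lesssim d^{-j},\quad j\ge2 .
\end{equation}
The constants depend only on $M$ and $j$.
\end{lemma}

\begin{proof}
Fix an absolute integer $M_0\ge\pi(2+D/\gamma)$. If $n\le M+M_0+1$, then $d\sim L$ by
\eqref{power}, and $T\equiv1$ works by Lemma~\ref{lem:tail}.

Otherwise, choose $M_1\in\{M+M_0,M+M_0+1\}$ so that $n-M_1$ is even, and let $r$ be the least
number with $\mu(\xi,r)=M_1$. Then $d\le r\le L$, and $r\sim d$ by \eqref{power}. Let
$\tilde\mu$ be the restriction of $\mu$ to $\R\setminus B(\xi,r)$. Choose
$t_i\in\operatorname{supp}\tilde\mu$ with
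\[
\tilde\mu((-\infty,t_i])=2i-1,\qquad1\le i\le(n-M_1)/2 .
\]
Then $|t_i-\xi|\ge r$. The function $Z(u):=2\#\{i:t_i\le u\}-\tilde\mu((-\infty,u])$ has
compact support, satisfies $|Z|\le1$, and is constant on $(\xi-r,\xi+r)$. Put
\[
\Psi(z):=\int\log|z-u|\,dZ(u),\qquad V(z):=\int_{B(\xi,r)}\log|z-u|\,d\mu(u),
\]
so that
\begin{equation}\label{split}
\log|T(z)|=\bigl(U(z)-U(\xi)\bigr)+\bigl(\Psi(z)-\Psi(\xi)\bigr)-\bigl(V(z)-V(\xi)\bigr).
\end{equation}
For $\operatorname{Im}z>0$, integration by parts gives
$|\nabla\Psi(z)|=\bigl|\int Z(u)(z-u)^{-2}du\bigr|$. Here $Z$ may be replaced by $Z-Z(\xi)$,
because $\int_\R(z-u)^{-2}du=0$. Hence
\begin{equation}\label{grad}
|\nabla\Psi(z)|\le\frac\pi{\operatorname{Im}z},\qquad\text{and}\qquad
|\nabla\Psi(z)|\le\frac8r\quad\text{if }|\operatorname{Re}z-\xi|\le\frac r2 .
\end{equation}
The second bound extends to $B(\xi,r/2)$ by continuity.

Given $x\in\R$, put $t:=1+|x-\xi|/r$, $\eta:=rt^{-D/\gamma}$ and $z:=x+i\eta$. We estimate the
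three terms in \eqref{split}. By \eqref{vert2} and \eqref{power},
\[
U(z)-U(x)\lesssim\mu(x^*,\eta)\lesssim(\eta/r)^\gamma\mu(x^*,r)
\le t^{-D}\mu(\xi,rt)\lesssim1 .
\]
Integrating \eqref{grad} along the polygonal line with vertices $\xi$, $\xi+ir$, $\xi+irt$,
$x+irt$, $z$, we get
\[
\Psi(z)-\Psi(\xi)\le8+\pi\log t+\pi+\pi\log(rt/\eta)\le C+M_0\log t .
\]
Finally, $V(\xi)\le M_1\log r$ and $V(z)\ge V(x)\ge M_1\log(rt)-C$. The last inequality follows
from \eqref{logint} if $t\le3$, and from $|x-u|\ge rt/3$, $u\in B(\xi,r)$, if $t>3$. Since $T$
has only real zeros, $T(x)\le|T(z)|$. Therefore
\[
\log T(x)\le U(x)-U(\xi)-M\log t+C\le Q(x)-Q(\xi)-M\log t+C,
\]
which gives \eqref{peak1}.

Let $x\in B(\xi,r/2)$. Then $|\Psi(x)-\Psi(\xi)|\le4$ and $|V(x)-M_1\log r|\le C$, so
\eqref{split} yields the first part of \eqref{peak2}. Integrating by parts against $dZ$ and
using \eqref{poisson}, we find
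\[
\sum_i\frac{2r^2}{r^2+(t_i-\xi)^2}\le\int\frac{r^2}{r^2+(u-\xi)^2}\,d\mu(u)+2\lesssim1 .
\]
As $|x-t_i|\ge|\xi-t_i|/2\ge r/2$, it follows that
$|\theta^{(j)}(x)|\le2(j-1)!\sum_i|x-t_i|^{-j}\lesssim r^{-j}$ for $j\ge2$.
\end{proof}

\begin{lemma}\label{lem:easy}
We have $\w_k(f,n)_{W,p}\lesssim\norm{fW}{p}$ for $0<p\le\infty$. If $1\le p\le\infty$ and
$g\in A^k_{W,p}$, then $\w_k(g,n)_{W,p}\lesssim\|\delta^kg^{(k)}W\|_p$.
\end{lemma}

\begin{proof}
For $|u|\le kh/2\le1/2$, let $y_u(x):=x+u\delta(x)$. Then $1/2\le y_u'\le3/2$ a.e.,
$\delta(x)\le2\delta(y_u(x))$ and, by log-concavity,
$\wt_{kh\delta(x)}(x)\le W(y_u(x))$. The first estimate follows by a change of variable in each
term of the difference. For the second one, use in addition Minkowski's inequality and
\[
\Delta^k_{h\delta(x)}g(x)=\delta(x)^k\int_{[-h/2,h/2]^k}
g^{(k)}\bigl(y_{u_1+\dots+u_k}(x)\bigr)\,du_1\cdots du_k .\qedhere
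\]
\end{proof}

\section{Whitney-type estimates}

Let $l:=\lceil2\nu(I)\rceil\ge2$, and divide $I$ by points $a=\xi_0<\dots<\xi_l=b$ into $l$
intervals of equal $\nu$-measure. This common measure lies in $[1/3,1/2]$. Put
$J_i:=[\xi_{i-1},\xi_{i+1}]$ and $\rho_i:=\delta(\xi_i)$, $1\le i\le l-1$. By \eqref{cell},
and because $\int_{J_i}|Q'|\le1$,
\begin{equation}\label{local}
\xi_i-\xi_{i-1}\sim|J_i|\sim\rho_i\sim\delta(x)\quad\text{and}\quad W(x)\sim W(\xi_i),
\qquad x\in J_i .
\end{equation}
The point of the next theorem is that the polynomials chosen on the two extreme intervals
also approximate $f$ on the entire tails.

\begin{theorem}\label{whitney}
Let $0<p\le\infty$ and $f\in L_{W,p}$. There are $p_1,\dots,p_{l-1}\in\Poly_k$ such that
\begin{gather}
\Bigl\|\Bigl(\norm{(f-p_i)W}{L_p(J_i)}\Bigr)_{i=1}^{l-1}\Bigr\|_{\ell_p}
\lesssim\w_k(f,n)_{W,p},\label{wh1}\\
\norm{(f-p_1)W}{L_p(-\infty,a)}+\norm{(f-p_{l-1})W}{L_p(b,\infty)}
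\lesssim\w_k(f,n)_{W,p}.\label{wh2}
\end{gather}
\end{theorem}

\begin{proof}
We write the proof for $p<\infty$. For $p=\infty$, integrals are replaced by suprema. Set
$f:=0$ on $\{W=0\}$, and $F(x,s):=\wt_{ks}(x)\Delta^k_sf(x)$. The substitution $s=h\delta(x)$
shows that
\begin{equation}\label{avg}
\int_\R\frac1{\delta(x)}\int_0^{\delta(x)/k}|F(x,s)|^p\,ds\,dx\le\w_k(f,n)_{W,p}^p .
\end{equation}
We use the classical Whitney inequality in its averaged form (see \cite[Theorems 6.4.2 and
12.5.5]{dl} and \cite[Lemma 7.2]{pp}): if $J$ is an interval, $0<\vartheta\le1$ and
$t=\vartheta|J|/k$, then
\[
\min_{P\in\Poly_k}\norm{f-P}{L_p(J)}^p\le\frac{C(k,p,\vartheta)}t
\int_0^t\int_{\{x:\ x\pm ks/2\in J\}}|\Delta^k_sf(x)|^p\,dx\,ds .
\]
(For $p=\infty$, it extends to bounded functions continuous in the interior of $J$ by
exhaustion.) Apply it on each $J_i$, with an absolute $\vartheta$ so small that
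$\vartheta|J_i|\le\delta(x)$ on $J_i$. Almost every point belongs to at most two of the $J_i$,
so \eqref{local} and \eqref{avg} give \eqref{wh1}.

By symmetry, it suffices to prove \eqref{wh2} for the right tail. Put $\rho:=\delta(b)$, and
fix an absolute $\kappa\in(0,1/2]$ with $[b-\kappa\rho,b]\subset J_{l-1}$. By \eqref{equil} and
convexity, $Q$ is nondecreasing on $[b,\infty)$, and by Lemma~\ref{lem:nu}(ii),
\[
Q(b+\rho)-Q(b)\ge U(b+\rho)-U(b)\gtrsim\nu(b,\rho)=1 .
\]
Together with convexity and \eqref{local}, this implies
\begin{equation}\label{expdec}
W(x)\lesssim W(y)e^{-c(x-y)/\rho},\qquad b-\kappa\rho\le y\le x .
\end{equation}
Let $g:=f-p_{l-1}$, and let $g_+$ be equal to $g$ on $(b,\infty)$ and to zero elsewhere. Fix
$s\in[\kappa\rho/(2k),\kappa\rho/k]$, and write $\nabla_sg(y):=g(y)-g(y-s)$. Since $g_+$
vanishes on a left half-line,
\[
g_+(x)=\sum_{j\ge0}\binom{j+k-1}{k-1}\nabla_s^kg_+(x-js),
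\]
where only the terms with $x-js>b$ can be nonzero. By \eqref{expdec},
\[
|g_+W|(x)\lesssim\sum_{j\ge0}(1+j)^{k-1}e^{-cj}\,|W\nabla_s^kg_+|(x-js),
\]
and hence $\norm{g_+W}{p}\lesssim\|W\nabla_s^kg_+\|_{L_p(b,\infty)}$.

For $y>b$, the number $\nabla_s^kg_+(y)$ differs from
$\nabla_s^kg(y)=\Delta^k_sf(y-ks/2)$ by a combination, with binomial coefficients, of those
values $g(y-is)$, $1\le i\le k$, for which $y-is\in[b-\kappa\rho,b]$. By \eqref{expdec},
$W(y)\lesssim W(y-is)$ for $0\le i\le k$, and in particular $W(y)\lesssim\wt_{ks}(y-ks/2)$.
Therefore
\[
\norm{g_+W}{p}^p\lesssim\int_{b-\kappa\rho/2}^\infty|F(x,s)|^p\,dx
+\norm{gW}{L_p(J_{l-1})}^p .
\]
For $x\ge b-\kappa\rho/2$ we have $\rho/2\le\delta(x)\le2\rho$, and so $s\le\delta(x)/k$.
Averaging over $s$ and using \eqref{avg} and \eqref{wh1}, we obtain \eqref{wh2}.
\end{proof}

\section{Direct estimates: proof of Theorems~\ref{direct} and~\ref{kfunc}}

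Denote by $\chi_\xi$ the characteristic function of $[\xi,\infty)$. The two cases in the next
proof correspond to the two summands of $\nu$.

\begin{lemma}\label{lem:jump}
Let $M\in\N$ and $\xi\in I$. There is a polynomial $S_\xi$ of degree at most $(n-M)_+$ such
that
\[
|\chi_\xi(x)-S_\xi(x)|\,W(x)\le C(M)\,W(\xi)\bigl(1+|x-\xi|/\delta(\xi)\bigr)^{-M},
\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
Let $J:=B(\xi,\delta(\xi))\cap I$, so that $\nu(J)=1$. By Lemma~\ref{lem:nu}(i), there is an
absolute $c_0\in(0,1/2]$ such that $Q$ is monotone on $J$ whenever $\mu(J)<c_0$.

\medskip\noindent{\bf Case (i):} $\mu(J)<c_0$.
Suppose that $Q$ is nondecreasing on $J$. Its increment over $J$ is at least $1/2$. By
convexity, $Q$ is nondecreasing on $[\xi,\infty)$, and $Q(y+2\delta(\xi))\ge Q(y)+1/2$ for
$y\ge\xi$. Thus $W(x)\lesssim W(\xi)e^{-(x-\xi)/(4\delta(\xi))}$ for $x\ge\xi$, and we take
$S_\xi\equiv0$. If $Q$ is nonincreasing on $J$, we take $S_\xi\equiv1$.

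\medskip\noindent{\bf Case (ii):} $\mu(J)\ge c_0$.
Now $d(\xi)\lesssim\delta(\xi)$ by \eqref{power}. Take $T$ from Lemma~\ref{lem:peak}, and let
$S_\xi$ be the Hermite interpolation polynomial of degree at most $\deg T$ determined by
\[
S_\xi(\xi)=1,\qquad S_\xi(t_i)=\chi_\xi(t_i),\qquad S_\xi'(t_i)=0 .
\]
The classical lemma of Markov and Stieltjes states that
\[
S_\xi-T\le\chi_\xi\le S_\xi\qquad\text{on }\R
\]
(see \cite[\S3.411]{sz}; the proof counts the zeros of the derivative by Rolle's theorem, and
applies to arbitrary distinct real nodes). So $|\chi_\xi-S_\xi|\le T$, and \eqref{peak1} gives
the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
Take $p_i$ from Theorem~\ref{whitney}, and put $q_i:=p_i-p_{i-1}$,
\[
S:=p_1+\sum_{i=2}^{l-1}q_i\chi_{\xi_i},\qquad e_i:=\norm{q_iW}{L_p[\xi_{i-1},\xi_i]} .
\]
Since $[\xi_{i-1},\xi_i]=J_{i-1}\cap J_i$, that theorem gives
\begin{equation}\label{spline}
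\norm{(f-S)W}{p}+\norm{(e_i)}{\ell_p}\lesssim\w_k(f,n)_{W,p}.
\end{equation}
By \eqref{local} and the equivalence of quasinorms on $\Poly_k$,
\[
|q_i(x)|W(\xi_i)\lesssim e_i\rho_i^{-1/p}\bigl(1+|x-\xi_i|/\rho_i\bigr)^k,\qquad x\in\R .
\]
Apply Lemma~\ref{lem:jump} with $M:=k+\lceil2/\min\{1,p\}\rceil$, and let
$P:=p_1+\sum_{i=2}^{l-1}q_iS_{\xi_i}$. Then $P\in\Poly_n$, because $(n-M)_+\le n-k$, and
\[
|S-P|\,W\lesssim\sum_ie_i\rho_i^{-1/p}\zeta_i,\qquad
\zeta_i(x):=\bigl(1+|x-\xi_i|/\rho_i\bigr)^{k-M}.
\]
We have $\int\zeta_i^{\min\{1,p\}}\lesssim\rho_i$. If $x^*\in[\xi_j,\xi_{j+1}]$, then
\eqref{A1} implies
\[
1+|i-j|\lesssim1+\nu(\xi_i,|x-\xi_i|)\lesssim1+|x-\xi_i|/\rho_i,
\]
and so $\sum_i\zeta_i\lesssim1$ on $\R$. These two bounds yield
$\norm{(S-P)W}{p}\lesssim\norm{(e_i)}{\ell_p}$. Indeed, this is clear for $p=\infty$, it follows
from the subadditivity of $t^p$ for $p\le1$, and for $1<p<\infty$ H\"older's inequality gives
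$|S-P|^pW^p\lesssim\sum_ie_i^p\rho_i^{-1}\zeta_i$. In view of \eqref{spline}, the theorem is
proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kfunc}]
Lemma~\ref{lem:easy} bounds the modulus by the infimum. For the converse, choose smooth
functions $\eta_i$, equal to $0$ on $(-\infty,\xi_{i-1}]$ and to $1$ on $[\xi_i,\infty)$, with
$|\eta_i^{(j)}|\lesssim\rho_i^{-j}$ for $0\le j\le k$. Let $g:=p_1+\sum_{i=2}^{l-1}q_i\eta_i$.
Both $S-g$ and $g^{(k)}$ vanish outside $[\xi_1,\xi_{l-1}]$. On $(\xi_{i-1},\xi_i)$ they are
equal to $-q_i\eta_i$ and $(q_i\eta_i)^{(k)}$, respectively. By \eqref{local} and the equivalence of norms
on $\Poly_k$,
\[
\norm{(S-g)W}{p}+\bigl\|\delta^kg^{(k)}W\bigr\|_p\lesssim\norm{(e_i)}{\ell_p},
\]
and we use \eqref{spline}, which holds for all $n\in\N$. The last assertion now follows from
Theorem~\ref{direct}.
\end{proof}

\section{Inverse estimates: proof of Theorems~\ref{bern} and~\ref{inverse}}

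Let $\Disc(x,r)$ be the closed disc with center $x$ and radius $r$. The explicit formula for
the Green function of an interval shows that
\begin{equation}\label{green}
\bigl|G_m(z)-\log\bigl(1+\operatorname{dist}(z,I_m)/|I_m|\bigr)\bigr|\le C,\qquad z\in\C .
\end{equation}

\begin{lemma}\label{lem:H}
Let $\deg P\le m$, $0<p\le\infty$ and
\[
H(z):=|P(z)|\exp\bigl(-U_m(z)-(2/p)G_m(z)\bigr).
\]
For every $\sigma>0$, the function $H^\sigma$ is majorized in the upper and the lower
half-plane by the Poisson integral of its values on $\R$. Moreover,
$\norm{H}{p}\le2^{1/p}\norm{PW}{p}$.
\end{lemma}

\begin{proof}
The function $H^\sigma$ is bounded and continuous in $\C$, and subharmonic off $\R$. This gives
the first statement. For the second one, we may assume that $I_m=[-1,1]$. Put
$z=(w+w^{-1})/2$, $|w|<1$, so that $e^{-G_m(z)}=|w|$. Since $w^mP(z)$ is a polynomial in $w$
and $U_m-mG_m$ is a bounded harmonic function of $w$, we have $|P(z)|e^{-U_m(z)}=|F(w)|$,
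where $F$ is bounded and analytic in the unit disc. Also, $|F(e^{it})|=|PW|(\cos t)$. For
$p=\infty$, apply the maximum principle. For $p<\infty$, the Fej\'er--Riesz inequality
\cite[Theorem 3.13]{du}, applied to $F(w)(1-w^2)^{1/p}$, gives
\begin{align*}
\int_{|x|>1}H^p\,dx&=\frac12\int_{-1}^1|F(w)|^p(1-w^2)\,dw\\
&\le\frac12\int_0^{2\pi}|F(e^{it})|^p|\sin t|\,dt=\int_{-1}^1|PW|^p\,dx .
\end{align*}
It remains to note that $H=|P|W$ on $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}]
Write $N:=N(m,n)$ and $L:=|I_m|$. Fix $x\in\R$, let $x^*$ be the nearest point of $I_m$, and put
$s:=|x-x^*|$. Since $I_m\subset B(x,L+s)$, we have $1\le N\le\nu_n(x,L+s)$. Hence
$\delta_n(x)\le L+s$ and, by \eqref{A1}, $N\delta_n(x)\lesssim L+s$. So there is an absolute
$\varepsilon\in(0,1]$ such that
\[
r:=\varepsilon N\delta_n(x)\le(L+s)/4 .
\]
For any interval $J$, the set $J\cap I_m$ contains $\lfloor\nu_m(J)\rfloor$ nonoverlapping
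intervals of $\nu_m$-measure one, and therefore $\nu_m(J)\le1+\nu_n(J)/N$. By \eqref{A1},
\begin{equation}\label{growth}
\nu_m(x,R)\lesssim R/r,\qquad R\ge r .
\end{equation}

We claim that $|U_m(z)-U_m(x)|\lesssim1$ on $\Disc(x,r)$. If $s\le2r$, then $r\le L/2$ and
$\Disc(x,r)\subset\Disc(x^*,3r)$. The claim follows from Lemma~\ref{lem:nu}(iii), since
$\nu_m(x^*,3r)\le\nu_m(x,5r)\lesssim1$. Let $s>2r$ and, say, $x=b_m+s$. Then, on $\Disc(x,r)$,
\[
|\nabla U_m(z)|\le\int\frac{d\mu_m(u)}{|z-u|}\le2U_m'(x)\lesssim\frac{\nu_m(b_m,s)}s
\le\frac{\nu_m(x,2s)}s\lesssim\frac1r .
\]
In the third inequality we used concavity and Lemma~\ref{lem:nu}(ii) if $s\le L$, and the
bound $U_m'(x)\le m/s$ if $s>L$. The last inequality is \eqref{growth}. This proves the claim.

The claim, \eqref{decay} and \eqref{green} show that $|P(z)|W(x)\lesssim H(z)$ on $\Disc(x,r)$.
Let $p<\infty$. By Cauchy's estimates and the subharmonicity of $|P|^{p/2}$,
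\begin{align}
r^kW(x)\max_{B(x,r/2)}|P^{(k)}|
&\lesssim\Bigl(\frac1{r^2}\iint_{\Disc(x,r)}H^{p/2}\Bigr)^{2/p}\notag\\
&\lesssim\bigl(\mathcal M(H^{p/2})(x)\bigr)^{2/p}=:P^\#(x),\label{maxi}
\end{align}
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R$. To justify the second
inequality, use Lemma~\ref{lem:H}. The mean of a Poisson integral over the segment
$B(x,r)+iy$ is the convolution of the boundary function with an even kernel of integral one,
nonincreasing on $[0,\infty)$. So it does not exceed the maximal function at $x$.

Since $\mathcal M$ is bounded in $L_2$, we have
$\|P^\#\|_p\lesssim\norm{H}{p}\lesssim\norm{PW}{p}$. For $p=\infty$, Cauchy's estimates give
\eqref{maxi} directly, with $P^\#:=\norm{PW}{\infty}$. Recalling the definition of $r$, we
obtain the bound for $\|\delta_n^kP^{(k)}W\|_p$.

If $\varepsilon N\ge1$, then $\delta_n(x)\le r$, and for $0<h\le1/k$,
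\[
\bigl|\wt_{kh\delta_n(x)}(x)\Delta^k_{h\delta_n(x)}P(x)\bigr|
\le\delta_n(x)^kW(x)\max_{B(x,r/2)}|P^{(k)}|\lesssim N^{-k}P^\#(x).
\]
This gives the bound for the modulus. If $\varepsilon N<1$, that bound follows from
Lemma~\ref{lem:easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse} and Corollary~\ref{char}]
Write $E_m:=E_m(f)_{W,p}$, and let $P_m\in\Poly_m$ satisfy $\norm{(f-P_m)W}{p}=E_m$. For
$0<s\le1$, let $m(s)$ be the least $m\in\{k,\dots,n\}$ with $\tau_m\ge s$, and put
$m_j:=m(2^{-j})$. The sequence $m_j$ is nonincreasing and eventually equal to $k$. Thus
\[
f=(f-P_{m_0})+\sum_{j\ge0}(P_{m_j}-P_{m_{j+1}})+P_k .
\]
If the $j$th term of the sum is nonzero, then $m_j>k$, its degree is at most $m_j-1$, and
$\tau_{m_j-1}<2^{-j}$. By Theorem~\ref{bern}, its modulus is at most $C2^{-jk}E_{m_{j+1}}$.
The $q$th power of the modulus is subadditive and vanishes on $\Poly_k$. Using
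Lemma~\ref{lem:easy} for the first term, we get
\[
\w_k(f,n)^q_{W,p}\lesssim\sum_{j\ge0}2^{-jkq}E_{m_j}^q
\lesssim\int_0^1E_{m(s)}^q\,d(s^{kq})
=\sum_{m=k}^n\bigl(\tau_m^{kq}-\tau_{m-1}^{kq}\bigr)E_m^q ,
\]
since $E_{m(s)}\ge E_{m_j}$ for $s\le2^{-j}$. This proves the theorem.

If $E_m\le\phi(m)$ for all $m\ge k$, then \eqref{phi} gives
$E_{m(s)}\le As^{-\alpha}\phi(n)$, and so the integral is at most $C(\alpha,A)\phi(n)^q$. The
other half of the corollary is Theorem~\ref{direct}.
\end{proof}

\begin{remark}\label{rem:phi}
(i) For every $W$ and $m$, we have $N(m,n)\to\infty$ as $n\to\infty$. Indeed, $Q$ grows at
least linearly, and its oscillation on $I_n\supset I_1$ is at most $Cn$. So
$|I_n|\le C(W)n$, and Lemma~\ref{lem:mono} gives $d\mu_{2j}\ge d\mu_j+c(W)\,dx$ on $I_m$ for
all $j\ge m$. Now let $n_0:=k$, and let $n_{j+1}$ be the least $n$ with $N(n_j,n)\ge2$. Then
$N(n_i,n_j)\ge2^{j-i}$ for $i\le j$. Hence the sequence defined by $\phi(n):=2^{-j\alpha}$,
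$n_j\le n<n_{j+1}$, tends to zero and satisfies \eqref{phi} with $A=2^\alpha$.

\noindent(ii) Suppose that $\phi$ is nonincreasing and the conclusion of Corollary~\ref{char}
holds with some constants. Applying it to a polynomial which is extremal in \eqref{s3}, we
obtain \eqref{phi} with $\alpha=k$ and some $A$.
\end{remark}

\section{Exact orders: proof of Theorem~\ref{sharp}}

\begin{lemma}\label{lem:ext}
Let $m\ge k$, $\xi\in I_m$, $d:=d_m(\xi)$ and $\rho:=\delta_m(\xi)$. There are a polynomial $P$
of degree at most $m$, and an interval $K$ with $\xi\in K\subset I_m\cap B(\xi,d)$ and
$|K|\sim d$, such that
\[
\norm{PW}{p}\lesssim d^{1/p}W(\xi)\qquad\text{and}\qquad
|P^{(k)}|W\gtrsim\rho^{-k}W(\xi)\ \text{ on }K .
\]
\end{lemma}

\begin{proof}
Take $T=e^\theta$ from Lemma~\ref{lem:peak}, with $m$ in place of $n$ and with $M$ the least
integer greater than $k+1/p$. Let $\lambda:=\theta'(\xi)$ and $K_0:=I_m\cap B(\xi,d/2)$. By
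\eqref{peak2}, on $K_0$ we have
\begin{equation}\label{lin}
TW\sim W(\xi),\qquad\theta'=\lambda+O(1/d),\qquad Q(x)-Q(\xi)=\lambda(x-\xi)+O(1).
\end{equation}
The oscillation of $Q$ on $I_m\cap B(\xi,\rho/2)$ is at most one, so $|\lambda|\lesssim1/\rho$.
On the other hand, if $A_0\ge1$ and $A_0\rho\le d/2$, then \eqref{power},
Lemma~\ref{lem:nu}(i) and \eqref{lin} give
\[
A_0^\gamma\lesssim\nu_m(\xi,A_0\rho)\lesssim1+A_0|\lambda|\rho .
\]
Fixing a large $A_0$, we see that $|\lambda|\sim1/\rho$ whenever $d\ge2A_0\rho$. Let
$A_1\ge2A_0$ be a sufficiently large constant.

If $d\ge A_1\rho$, then differentiating $e^\theta$ and using \eqref{peak2} and \eqref{lin}, we
get $T^{(k)}=\lambda^kT\,(1+O(1/A_1))$ on $K_0$. We take $P:=T$ and $K:=K_0$.

If $d<A_1\rho$, then $|\theta^{(j)}|\lesssim d^{-j}$ on $K_0$ for $0\le j\le k+1$, and
$W\sim W(\xi)$ there. Take $P(x):=d^{-k}(x-\xi)^kT(x)$, whose degree is at most
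$k+(m-M)_+\le m$. Then $P^{(k)}(\xi)=k!\,d^{-k}$, and $|P^{(k+1)}|\lesssim d^{-k-1}$ on $K_0$.
So $K:=I_m\cap B(\xi,cd)$ works for a small $c$.

In both cases, the bound for $\norm{PW}{p}$ follows from \eqref{peak1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bounds in \eqref{s1}--\eqref{s4} are contained in Theorems~\ref{kfunc}
and~\ref{bern}. The lower bounds in \eqref{s1} and \eqref{s2} follow from Lemma~\ref{lem:ext}
with $m=n$.

\medskip\noindent{\bf Lower bound in \eqref{s3}.}
Choose an interval $J\subset I_m$ with $\nu_m(J)=1$ and $\nu_n(J)=N:=N(m,n)$, and apply
Lemma~\ref{lem:ext} at a point $\xi\in J$. By \eqref{cell}, $|J|\sim\rho$. Since $\nu_n$ is
doubling, $\nu_n(\xi,\rho)\lesssim N$, and Lemma~\ref{lem:nu}(iv) gives
$\nu_n(K)\lesssim Nd/\rho$. The integral of $1/\delta_n$ over each interval of the partition of
$I_n$ from Section~3 is bounded, by \eqref{cell}. Therefore
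\[
\int_K\frac{dx}{\delta_n(x)}\lesssim1+\nu_n(K)\lesssim\frac{N|K|}\rho .
\]
By Chebyshev's inequality, $\delta_n\gtrsim\rho/N$ on a subset $X$ of the middle third of $K$
with $|X|\ge|K|/6$. Also, $\delta_n\le\delta_m\le2d$ on $K$. So there is a constant
$h\in(0,1/k]$ such that $B(x,kh\delta_n(x)/2)\subset K$ for all $x\in X$. On this interval $Q$
oscillates by at most one. By the mean value theorem for differences,
\[
\bigl|\wt_{kh\delta_n(x)}(x)\Delta^k_{h\delta_n(x)}P(x)\bigr|
\gtrsim\delta_n(x)^k\rho^{-k}W(\xi)\gtrsim N^{-k}W(\xi),\qquad x\in X .
\]
Thus $\w_k(P,n)_{W,p}\gtrsim N^{-k}d^{1/p}W(\xi)\gtrsim N^{-k}\norm{PW}{p}$.

\medskip\noindent{\bf Lower bound in \eqref{s4}.}
Let $\xi\in I_n$, $\rho:=\delta_n(\xi)$ and $J:=I_n\cap B(\xi,\rho)$. On $J$ we have
$W\sim W(\xi)$ and $\delta_n\sim\rho$. Let $f$ be an affine copy of a fixed smooth bump
function of height one, supported on an interval $J'\subset J$ of length $\eta\rho$, where
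$0<\eta<1$. Let $P\in\Poly_n$ be its best approximant. Then
$\norm{PW}{p}\le2\norm{fW}{p}\lesssim W(\xi)|J'|^{1/p}$, and Theorem~\ref{bern} gives
$\norm{P'}{L_p(J')}\lesssim\rho^{-1}|J'|^{1/p}$. By H\"older's inequality, the oscillation of
$P$ on $J'$ is at most $C\eta$. But the distance from $f$ to the constants in $L_p(J')$ is at
least $c|J'|^{1/p}$. Fixing $\eta$ small, we conclude that
\[
E_n(f)_{W,p}\gtrsim W(\xi)|J'|^{1/p}\gtrsim\rho^k\|f^{(k)}W\|_p .
\]

\medskip\noindent{\bf Proof of \eqref{s5}.}
The upper bound follows from \eqref{peak1} with $M>1/p$. For the lower bound, let
$P\in\Poly_n$ and $d:=d_n(x)$, and take $H$ from Lemma~\ref{lem:H} with $m=n$. The mean of
$\log|z-u|$ over $z\in\Disc(x,d)$ is at most $\log|x-u|+\log^+(d/|x-u|)$. By \eqref{logint},
the mean of $U_n$ over this disc is at most $Q(x)+C$, and $G_n\le C$ there by \eqref{green}.
The subharmonicity of $\log|P|$, Jensen's inequality and Lemma~\ref{lem:H} now give
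\[
|P(x)W(x)|^p\lesssim\frac1{d^2}\iint_{\Disc(x,d)}H^p\lesssim\frac1d\int_\R H^p
\lesssim\frac1d\norm{PW}{p}^p .\qedhere
\]
\end{proof}

\section{Appendix}

We list $\delta_n$ and $N(m,n)$ for some weights whose equilibrium density $\mu_n'$ is explicit
(see \cite[Section IV.5]{st}). They are found by integrating $\mu_n'+|Q'|$. In the first and
third examples, the constants in $\sim$ also depend on the exponents.

\medskip\noindent{\bf Jacobi weights.}
For $W(x)=(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$, $\alpha,\beta\ge0$,
\[
\mu_n'(x)=\frac{(n+\alpha+\beta)\sqrt{(x-a_n)(b_n-x)}}{\pi(1-x^2)},
\]
where $1-b_n\sim\alpha^2n^{-2}$ and $1+a_n\sim\beta^2n^{-2}$. Thus
$\delta_n(x)\sim n^{-1}\sqrt{1-x^2}+n^{-2}$ on $[-1,1]$, and $N(m,n)\sim n/m$.
Theorems~\ref{direct} and~\ref{inverse} take the form of the results of \cite{kls} with $r=0$,
except that the step is modified near $\pm1$.

\medskip\noindent{\bf Laguerre weight.}
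For $W(x)=e^{-x}$ on $[0,\infty)$, we have $I_n=[0,2n]$ and
$\mu_n'(x)=\pi^{-1}\sqrt{(2n-x)/x}$. Thus $\delta_n(x)\sim\sqrt{x/n}+1/n$ on $I_n$, and
$N(m,n)\sim\sqrt{n/m}$.

\medskip\noindent{\bf Freud weights.}
For $W(x)=\exp(-|x|^\alpha)$, $\alpha>1$, we have $\mu_n'+|Q'|\sim n^{1-1/\alpha}$ on $I_n$.
Thus $\delta_n\sim n^{1/\alpha-1}$ and $N(m,n)\sim(n/m)^{1-1/\alpha}$. By
Theorem~\ref{kfunc}, for $p\ge1$ our modulus is equivalent to the $K$-functional used in
\cite[Chapter 11]{dt}.

\medskip\noindent{\bf The weight $e^{-|x|}$.}
Here $\mu_n'(x)=2\pi^{-2}\operatorname{arcosh}(\pi n/(2|x|))$ for $|x|\le\pi n/2$, and
\[
\delta_n(x)\sim\frac1{\log\bigl(2+n/(1+|x|)\bigr)},\qquad
N(m,n)\sim\frac{\log(n+1)}{\log(m+1)} .
\]
Formula \eqref{s1} gives the Markov factor $\log n$ of Nevai and Totik \cite{nt}. Formula
\eqref{s4} shows that the Jackson--Favard constants do not tend to zero, as Lubinsky found (see
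\cite{lu-survey}). Corollary~\ref{char} describes, for all $0<p\le\infty$ and $\alpha>0$, the
functions with $E_n(f)_{W,p}=O((\log n)^{-\alpha})$.

\medskip\noindent{\bf Truncated Gaussian weights.}
Let $W(x)=e^{-x^2}$ on $[-R,R]$, $R\ge1$, and $W=0$ elsewhere. If $n\le R^2$, then
$\mu_n'(x)=2\pi^{-1}\sqrt{n-x^2}$. If $n\ge R^2$, then
\[
\mu_n'(x)=\frac2\pi\sqrt{R^2-x^2}+\frac{n-R^2}{\pi\sqrt{R^2-x^2}} .
\]
By \eqref{s1}, uniformly in $R$ and $n$,
\[
\sup_{\deg P\le n}\frac{\norm{P'W}{p}}{\norm{PW}{p}}
\sim\min\{\sqrt n,R\}+\frac{(n-R^2)_+^2}R .
\]
As $n$ goes from $R^2$ to $2R^2$, this factor rises from order $n^{1/2}$ to order $n^{3/2}$. So,
in estimates which are uniform in $W$, the degree cannot be changed by a constant factor. This
is why Lemma~\ref{lem:peak} removes only a bounded amount of mass from $\mu_n$.

\end{document}
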